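\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}

\begin{document}

\begin{center}
{\bf \Large A short proof of the retract theorem for test polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\begin{abstract}
\noindent Let $K$ be a field of characteristic 0. An element of $K[x,y]$ is a
{\it test polynomial} if the only endomorphisms fixing it are automorphisms.
Shpilrain and Yu (for $K={\mathbb C}$) and Gong and Yu (in general) proved that
the test polynomials are exactly the polynomials lying outside all proper
retracts. We give a short self-contained proof. Its main step is to intersect the
images of the powers of an endomorphism with one finite-dimensional vector space.
This removes the need for Kraft's theorem that an endomorphism with invertible
Jacobian matrix fixing a non-constant polynomial is an automorphism. Both earlier
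proofs depend on that theorem; here it is a consequence.
\end{abstract}

\bigskip

\section{Introduction}

Throughout, $K$ is a field of characteristic 0, $A=K[x,y]$, and endomorphisms are
$K$-algebra endomorphisms. A {\it retract} of $A$ is the image of an idempotent
endomorphism; it is {\it proper} if it is neither $K$ nor $A$. A polynomial $q$ is
a {\it coordinate} if $A=K[q,q']$ for some $q'$. In that case $K[q]$ is a proper
retract, being the image of the endomorphism $q\mapsto q$, $q'\mapsto 0$.

We call $p\in A$ a {\it test polynomial} if every endomorphism that fixes $p$ is an
automorphism. Turner \cite{Turner} described the test elements of a free group of
finite rank in terms of retracts. Shpilrain and Yu \cite{ShYu} found the following
counterpart for $K={\mathbb C}$, and Gong and Yu \cite{GongYu} extended it to all
fields of characteristic 0.

\medskip

\noindent {\bf Theorem 1.} The test polynomials of $A$ are exactly the polynomials
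that lie in no proper retract of $A$.

\medskip

The difficulty is in the case of an injective endomorphism. It is settled by the
next theorem, which is due to the same authors.

\medskip

\noindent {\bf Theorem 2.} If an injective, non-surjective endomorphism $\varphi$
of $A$ fixes a non-constant polynomial $p$, then $p\in K[q]$ for some coordinate
$q$.

\medskip

The purpose of this note is to give a simpler proof of both theorems.

The proof of Theorem 2 in \cite{ShYu} has four cases. It uses the degree estimate
of Shestakov and Umirbaev \cite{SU}, a theorem of Campbell and Yu \cite{Campbell}
on coordinates, and two results of Kraft \cite{Kraft}. The simplest earlier proof
that we know is the one in \cite{GongYu}. There, if $p$ is not a polynomial in a
coordinate, an estimate of Makar-Limanov and Yu \cite{MLY} bounds the degree of the
Jacobian determinant of $\varphi^i$ independently of $i$. This shows only that the
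Jacobian determinant of $\varphi$ is constant. What is left is a special case of
the Jacobian conjecture, and for it Kraft's theorem is quoted
\cite[Lemma 2.8]{GongYu}.

We bound instead the degrees of suitable {\it generators} of $\varphi^i(A)$. A
descending chain of subalgebras generated in bounded degree stabilizes by linear
algebra, so nothing is left over and constant Jacobian determinants need no
separate treatment. The bound is proved in full below. Besides basic algebra, we
use only the Jacobian criterion: $u,v\in A$ are algebraically independent if and
only if $J(u,v)=u_xv_y-u_yv_x\ne 0$.

Our contribution is this chain argument. It is analogous to the classical treatment
of descending chains of subgroups of a free group (cf.\ \cite{Takahasi}), which
lies behind Turner's theorem. The degree bound itself is a weak form of the
estimates in \cite{SU, MLY}, and we prove it by the method of repeated
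differentiation used by Kuroda \cite{Kuroda} and V\'en\'ereau \cite{Venereau}. For
non-injective endomorphisms we shorten an argument of Drensky and Yu
\cite{DrenskyYu} (see also \cite[Theorem 1.4]{GongYu}), so that L\"uroth's theorem
is not needed.

The same degree bound also gives the application to the Jacobian conjecture
obtained in \cite{ShYu} for $K={\mathbb C}$. The case $\psi={\rm id}$ is the result
of Kraft quoted in \cite{GongYu}.

\medskip

\noindent {\bf Corollary.} Let $\varphi$ and $\psi$ be endomorphisms of $A$, where
$\varphi$ has invertible Jacobian matrix and $\psi$ is injective. If $\psi\varphi$
fixes a non-constant polynomial, then $\varphi$ is an automorphism.

\medskip

Shpilrain and Yu also asked whether injective endomorphisms take test polynomials
to test polynomials. We end with an example showing that they need not.

\section{Proof of Theorem 2}

We write $\deg$ for the total degree in $x,y$, with $\deg 0=-\infty$, and $\bar g$
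for the highest homogeneous part of a nonzero $g\in A$. Let $R$ be the image of an
injective endomorphism of $A$. A {\it minimal pair} for $R$ is a pair $(u,v)$ such
that $R=K[u,v]$, the sum $\deg u+\deg v$ is as small as possible, and
$\deg u\le\deg v$. Since $R$ has transcendence degree 2, such $u$ and $v$ are
algebraically independent.

\medskip

\noindent {\bf Lemma.} If $(u,v)$ is a minimal pair for $R$ and
$f\in R\setminus K[u]$, then $\deg v\le 6\deg f$.

\medskip

\noindent {\bf Proof.} Put $m=\deg u$ and $n=\deg v$, and let $\partial$ denote
$\partial/\partial Y$ on $K[X,Y]$. For every $G\in K[X,Y]$ the chain rule gives
$J(u,G(u,v))=(\partial G)(u,v)\cdot J(u,v)$. As $J(u,v)\ne 0$, it follows that
\begin{equation}\label{one}
\deg\, (\partial G)(u,v)\le \deg G(u,v)+m.
\end{equation}

Write $f=F(u,v)$, and give $X$ and $Y$ the weights $m$ and $n$. Let $w$ be the
largest weight of a term of $F$, and let $H$ be the sum of the terms of that
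weight. Since $F$ involves $Y$, we have $w\ge n$. Let $k\ge 0$ be the multiplicity
of $\bar v$ as a root of the nonzero polynomial $H(\bar u,Y)\in A[Y]$. Then
$(\partial^kH)(\bar u,\bar v)\ne 0$, and this is the homogeneous part of degree
$w-kn$ of $(\partial^kF)(u,v)$. Applying (\ref{one}) $k$ times, we get
$w-kn\le\deg f+km$, that is,
\begin{equation}\label{two}
\deg f\ge w-km-kn.
\end{equation}

If $k=0$ we are done, so let $k\ge 1$. Take coprime positive integers $a,b$ with
$am=bn$. The exponent vectors of the terms of $H$ differ by integer multiples of
$(-a,b)$. Hence, over the algebraic closure of $K$,
$$H=c_0X^rY^s\prod_{j=1}^{t}(Y^b-c_jX^a),\qquad c_0,\dots,c_t\ne 0.$$
Each $Y^b-c_j\bar u^a$ has only simple roots, so exactly $k$ of the $t$ binomials
vanish at $(\bar u,\bar v)$. Therefore
$$w\ge kam=kbn\qquad\mbox{and}\qquad \bar v^{\,b}=c\,\bar u^{\,a}$$
for some constant $c$. Comparing coefficients shows that $c\in K$.

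If $b=1$, then $(u,\,v-cu^a)$ generates $R$ and has a smaller sum of degrees, which
is impossible. So $b\ge 2$. Since $a\ge b$ and $a,b$ are coprime, $a\ge 3$. Thus
$km\le w/3$ and $kn\le w/2$, and (\ref{two}) gives $\deg f\ge w/6\ge n/6$. $\Box$

\medskip

Now let $\varphi$ and $p$ be as in Theorem 2, and put $R_i=\varphi^i(A)$. Every
$R_i$ contains $p$. Since $\varphi(A)\ne A$ and $\varphi^i$ is injective, all
inclusions in the chain $R_0\supset R_1\supset R_2\supset\cdots$ are strict. On the
other hand, the space $V$ of polynomials of degree at most $6\deg p$ is
finite-dimensional, so for some $i$ we have
$$R_i\cap V=R_{i+1}\cap V.$$

Let $(u,v)$ be a minimal pair for $R_i$. If $u$ and $v$ were both in $V$, they would
both be in $R_{i+1}$, and we would have $R_i=R_{i+1}$. Hence $\deg v>6\deg p$. By the
Lemma, $p=h(u)$ for some one-variable polynomial $h$.

Finally, $\varphi^i\colon A\to K[u,v]$ is an isomorphism, so $u=\varphi^i(q)$ for a
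coordinate $q$. Then $\varphi^i(p)=p=h(u)=\varphi^i(h(q))$, whence $p=h(q)$. $\Box$

\section{Proof of Theorem 1 and Corollary}

If $p$ lies in a proper retract, then an idempotent endomorphism onto that retract
fixes $p$ and is not surjective. So $p$ is not a test polynomial.

Conversely, let $p$ be fixed by an endomorphism $\varphi$ that is not an
automorphism. We must find a proper retract containing $p$. Constants lie in $K[x]$,
so assume $p\notin K$. If $\varphi$ is injective, Theorem 2 provides the retract
$K[q]$.

If $\varphi$ is not injective, then $\varphi(A)$ has transcendence degree at most 1
and contains $p$. So some nonzero one-variable polynomial with coefficients in
$K[p]$ has both $\varphi(x)$ and $\varphi(y)$ as roots. Since $\varphi$ fixes its
coefficients, all $\varphi^i(x)$ and $\varphi^i(y)$ with $i\ge 1$ are among its
finitely many roots. Hence $\varphi^s=\varphi^{s+t}$ for some $s,t\ge 1$, and then
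$\varphi^{st}$ is idempotent. Its image contains $p$ and lies in $\varphi(A)\ne A$,
so it is a proper retract. $\Box$

\medskip

\noindent {\bf Proof of Corollary.} By the Jacobian criterion $\varphi$ is
injective, and hence so is $\theta=\psi\varphi$. If $\theta$ is surjective, then
$\theta$ and $\psi$ are automorphisms, and so is $\varphi$. Otherwise, by Theorem 2,
$\theta$ fixes $h(q)$ for some coordinate $q$ and some non-constant $h$. After
conjugating $\varphi$ and $\psi$ by the same automorphism, we may assume that $q=x$.
Comparing degrees in $y$ and in $x$ in the equality $h(\theta(x))=h(x)$, we find that
$\ell=\theta(x)$ lies in $K[x]$ and has degree 1.

We claim that $\varphi(x)$ is a coordinate. (This is the step for which \cite{ShYu}
uses \cite{Campbell}.) Let $\chi$ be $\psi$ followed by the substitution
$x\mapsto x$, $y\mapsto y^7$. Then $\chi$ is injective and $\chi(\varphi(x))=\ell$.
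Let $(u,v)$ be a minimal pair for $\chi(A)\subseteq K[x,y^7]$. Since $u$ and $v$ are
not both in $K[x]$, we have $\deg v\ge 7$, and the Lemma gives $\ell\in K[u]$. As
$\deg\ell=1$, this forces $K[\ell]=K[u]$. Thus $\chi(A)=K[\ell,v]$, and applying
$\chi^{-1}$ proves the claim.

Choose an automorphism $\alpha$ with $\alpha\varphi(x)=x$. The Jacobian determinant
of $\alpha\varphi$ is a nonzero constant $\lambda$, so
$\alpha\varphi(y)\in\lambda y+K[x]$. Hence $\alpha\varphi$ is an automorphism, and so
is $\varphi$. $\Box$

\medskip

It remains to give the example announced in the Introduction. If
$\varphi(x)^2\varphi(y)^3=x^2y^3$, then unique factorization gives
$\varphi(x)\in K^\ast x$ and $\varphi(y)\in K^\ast y$. So $x^2y^3$ is a test
polynomial. The injective endomorphism $x\mapsto x^3$, $y\mapsto y^2$ takes it to
$(xy)^6$. This is not a test polynomial, because it is fixed by $x\mapsto xy$,
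$y\mapsto 1$.

\end{document}
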